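\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,scale=0.7]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{prethm}{Theorem}
\renewcommand{\theprethm}{\Alph{prethm}}
\newtheorem{precor}[prethm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
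\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\fb}{\bar f}

\title{\Large\textbf{Non-negative Ricci curvature and the spectral gap\\ of finite coverings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold with non-negative Ricci curvature and finite fundamental group. Kapovitch and Wilking bounded the ratio of the diameters of the universal cover $\Mt$ and of $M$ by an ineffective constant depending on the dimension. We decide whether the corresponding statement for the first Laplace eigenvalue holds with a constant independent of the dimension. It does for abelian fundamental groups, where $\lambda_1(M)\le\frac{20}{3}\lambda_1(\Mt)$, and it fails for general finite groups. More precisely, the optimal constant for solvable groups of derived length at most $\ell$ lies between $2^\ell$ and $(20/3)^\ell$. For solvable groups this gives an explicit diameter ratio theorem whose constant is linear in the dimension. The main tool is a rigidity statement for flat line bundles: an eigensection with eigenvalue below $\frac{3}{20}\lambda_1(M)$ has constant length and determines a parallel one-form.
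\end{abstract}

{\footnotesize\textbf{\textit{Keywords---}} Ricci curvature $\cdot$ spectral gap $\cdot$ coverings $\cdot$ Bochner technique}

\section{Introduction and main results}

The diameter ratio theorem of Kapovitch and Wilking \cite{KW11} provides a constant $D(n)$ such that
\[
  \diam(\Mt)\le D(n)\diam(M)
\]
for every closed $n$-manifold $M$ with $\Ric\ge0$ and finite fundamental group. It extends a result of Fukaya and Yamaguchi \cite{FY92} on sectional curvature. The proof is by contradiction and gives no value for $D(n)$. In constant curvature the dimension plays no role. This is due to McGowan \cite{McG93} for spherical space forms, and to Gorodski, Lange, Lytchak and Mendes \cite{GLLM23}, building on work of Green \cite{Gre20}, for all quotients of the round sphere of positive diameter. One is led to ask for an effective form of the diameter ratio theorem, and for a form in which the dimension does not appear.

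The natural measure of size for the second question is $\lambda_1^{-1/2}$, where $\lambda_1$ is the first positive eigenvalue of the Laplacian. Under $\Ric\ge0$ it is comparable to the diameter up to a factor of order $n$. Moreover, it controls isoperimetry and concentration \cite{Mil09} and the higher eigenvalues \cite{FS13,Liu14} with dimension-free constants. So the problem reads as follows: is the ratio $\lambda_1(M)/\lambda_1(\Mt)$ bounded by a number which depends neither on the dimension nor on the order of the fundamental group?

This article answers that question. The answer depends on how far the group is from being abelian.

\begin{prethm}[Theorem~\ref{ThmSolvable} and Corollary~\ref{CorIndex}]\label{ThmA}
Let $M$ be a closed connected Riemannian manifold with $\Ric\ge0$ and finite fundamental group. If $\pi_1(M)$ is solvable of derived length at most $\ell$, then
\[
  \lambda_1(\Mt)\le\lambda_1(M)\le\Big(\frac{20}{3}\Big)^{\ell}\lambda_1(\Mt).
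\]
If $\pi_1(M)$ only contains such a group as a subgroup of index $J$, the upper bound holds with an additional factor $CJ^2$, where $C$ is an absolute constant.
\end{prethm}

The spectrum of a covering is governed by Laplacians with coefficients in flat bundles. Lower bounds for these go back to Brooks \cite{Bro86} and Sunada \cite{Sun89}, and Ballmann, Br\"uning and Carron \cite{BBC03} give bounds in terms of holonomy, curvature, diameter and dimension. We are not aware of an earlier bound that is uniform in both the dimension and the order of the group, even for cyclic groups. Passing from eigenvalues back to diameters gives explicit constants in the theorem of Kapovitch and Wilking.

\begin{precor}[Corollary~\ref{CorDiameter}]\label{CorB}
Let $M$ be a closed connected $n$-manifold with $\Ric\ge0$ whose fundamental group is finite and solvable of derived length at most $\ell$. Then
\[
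  \diam(\Mt)\le\frac{\sqrt2}{\pi}\,(n+2)\Big(\frac{20}{3}\Big)^{\ell/2}\diam(M).
\]
In particular, $\diam(\Mt)\le\frac65(n+2)\diam(M)$ if the fundamental group is abelian.
\end{precor}

The exponential growth in $\ell$ in Theorem~\ref{ThmA} is necessary, already for nilpotent groups. Hence no constant works for all finite groups.

\begin{prethm}[Section~\ref{SecExamples}]\label{ThmC}
Let $\ell\ge1$, let $p$ be a prime and let $\epsilon>0$. There is a closed connected Riemannian manifold $M$ with $\Ric>0$ whose fundamental group is a finite $p$-group of derived length at most $\ell$ and which satisfies
\[
  \lambda_1(M)\ge(2^\ell-\epsilon)\,\lambda_1(\Mt).
\]
\end{prethm}

Let us state what we do not prove. We do not find the optimal base of the exponential. We also do not determine the growth of $D(n)$: Theorem~\ref{ThmC} concerns eigenvalues only, and for arbitrary finite groups our diameter bound still involves the index in the generalized Margulis lemma (Remark~\ref{RemMargulis}).

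\subsection{Outline of the proof of Theorem \ref{ThmA}}

Suppose that $\pi_1(M)$ is abelian. A first eigenfunction $f$ of $\Mt$ can be chosen to transform by a character, so it is a section of a flat line bundle over $M$. Its length $|f|$ is a function on $M$. If the eigenvalue $\lambda$ of $f$ is much smaller than $\lambda_1(M)$, the Poincar\'e inequality shows that $|f|$ is almost constant in $L^2$. If $f$ had no zeros, its phase would define a non-zero class in $H^1(M;\R)$, which is a contradiction. However, the standard ways of turning an $L^2$-estimate into a pointwise one, such as gradient estimates or Moser iteration, involve the dimension.

We avoid pointwise estimates and show that $|f|$ is exactly constant. The deviation of $f$ from a plane wave is measured by
\[
  h=|\nabla f|^2-\lambda|f|^2=\tfrac12\Delta|f|^2 ,
\]
a function on $M$ of mean zero. We integrate Bochner's formula against $|\nabla f|^2$ and expand the Hessian term around its value on a plane wave. After three integrations by parts, all terms that are not quadratic in the deviation cancel. What remains is
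\[
  \int_M|\nabla h|^2\le\frac{20}{3}\,\lambda\int_M h^2 .
\]
Thus $h$ either is a test function for $\lambda_1(M)$ or vanishes identically. This gives the following rigidity statement, which needs no assumption on the fundamental group.

\begin{prethm}[Proposition~\ref{PropKey} and Lemma~\ref{LemRigid}]\label{ThmD}
Let $L$ be a flat Hermitian line bundle over a closed connected Riemannian manifold $M$ with $\Ric\ge0$. Let $f\ne0$ be a section with $\nabla^*\nabla f=\lambda f$ and $\lambda<\frac{3}{20}\lambda_1(M)$. Then $|f|$ is constant and $\nabla f=i\alpha\otimes f$ for a parallel real one-form $\alpha$ with $|\alpha|^2=\lambda$. In particular, $L$ is topologically trivial.
\end{prethm}

The number $\frac3{20}$ cannot be replaced by one larger than $\frac14$ (Example~\ref{ExFour}). Theorem~\ref{ThmA} follows by applying the estimate for $h$ along the derived series.

\subsection{Outline of the proof of Theorem \ref{ThmC}}

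We first work with weighted manifolds. Suppose that the $G$-invariant functions on $X$ have spectral gap $T$. On $X^d$, the only non-constant eigenfunctions below $2T$ that are invariant under the wreath product $G\wr\Z/d$ are sums $\sum_iY(x_i)$, and their number does not depend on $d$. We remove them by a weight that confines these sums to a small range. The weight depends very weakly on each single coordinate. So for large $d$ it hardly changes the curvature bound or the first eigenvalue of $X^d$, while the invariant gap almost doubles. We iterate this and finally replace the weight by a warped product.

\subsection{Structure}

Section~\ref{SecPrelim} fixes notation and states the known estimates that we use. Section~\ref{SecLine} contains the integral inequality and the proof of Theorem~\ref{ThmD}. In Section~\ref{SecCovers} we deduce Theorem~\ref{ThmA} and Corollary~\ref{CorB}. The manifolds of Theorem~\ref{ThmC} are constructed in Section~\ref{SecExamples}.

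\section{Preliminaries}\label{SecPrelim}

All manifolds are closed and connected. Integrals are taken with respect to the normalized Riemannian measure unless another measure is indicated. We use the sign convention $\Delta=\dv\nabla$, so an eigenfunction with eigenvalue $\lambda\ge0$ satisfies $\Delta f=-\lambda f$.

\subsection{The first eigenvalue}

For a group $G$ of isometries of $M$, let $\lambda_1^G(M)$ be the smallest positive eigenvalue with a $G$-invariant eigenfunction, or $\infty$ if there is none. It is the infimum of $\int|\nabla\psi|^2/\Var(\psi)$ over all non-constant $G$-invariant Lipschitz functions $\psi$. If $G$ is finite and acts freely, then $\lambda_1^G(M)=\lambda_1(M/G)$.

\begin{thm}\label{ThmKnown}
Let $M$ be an $n$-manifold with $\Ric\ge0$.
\begin{enumerate}
\item[\upshape(1)] {\upshape(Zhong--Yang \cite{ZY84}, Cheng \cite{Che75})} $\pi^2\le\lambda_1(M)\diam(M)^2\le2n(n+4)$.
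\item[\upshape(2)] {\upshape(Milman \cite[Theorem 1.5]{Mil09})} There is a $1$-Lipschitz function $\varphi$ on $M$ with $\Var(\varphi)\ge c_0^2/\lambda_1(M)$, where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

\subsection{Weighted manifolds}

A \emph{weighted manifold} $(X,m)$ is a Riemannian manifold with a smooth probability measure $m=e^{-V}\vol$. Its Laplacian is $\Delta_m=\Delta-\nabla V\cdot\nabla$, and its Bakry--\'Emery tensor \cite{BE85} is $\Ric_m=\Ric+\Hess V$. The integrated Bochner formula reads
\begin{equation}\label{EqWeightedBochner}
  \int(\Delta_m\psi)^2\dd m=\int\Big(|\Hess\psi|^2+\Ric_m(\nabla\psi,\nabla\psi)\Big)\dd m .
\end{equation}
The numbers $\lambda_1(X,m)$ and $\lambda_1^G(X,m)$ are defined as above using $\Delta_m$, for a group $G$ of isometries preserving $m$.

\section{Eigensections of flat line bundles}\label{SecLine}

Throughout this section, $L$ is a flat Hermitian line bundle over a manifold $M$ with $\Ric\ge0$. We allow the trivial bundle. In a parallel unit frame, a section of $L$ is a complex function, well defined up to a constant factor of modulus one. We fix a section $f\neq0$ with $\Delta f=-\lambda f$.

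\begin{nota}
The dot denotes the complex bilinear extension of the metric, and $|\cdot|$ denotes the Hermitian norm. We put
\[
  u=|f|^2,\qquad v=|\nabla f|^2,\qquad w=\nabla f\cdot\nabla f,\qquad h=v-\lambda u,\qquad \tau=w+\lambda f^2 .
\]
Here $u$, $v$ and $h$ are real functions on $M$, while $w$ and $\tau$ are sections of $L^{\otimes2}$. An expression containing equally many factors $f$ and $\fb$, differentiated or not, is globally defined on $M$. We have
\begin{equation}\label{EqDeltaU}
  \Delta u=2h,\qquad\text{and hence}\qquad\int h=0 .
\end{equation}
\end{nota}

Combining Bochner's formula with functions such as $v+\lambda u$ is classical for real eigenfunctions \cite{LY80,ZY84}. In the complex case the comparison model is a plane wave $e^{i\xi\cdot x}$, for which both $h$ and $\tau$ vanish. We first evaluate the one cubic expression in the derivatives of $f$ that we need.

\begin{lem}\label{LemParts}
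If $\lambda=1$, then
\[
  \int f\Hess f(\nabla\fb,\nabla\fb)=\int\big(-v^2+4uv-2u^2\big)+\frac12\int|\tau|^2 .
\]
\end{lem}

\begin{proof}
Write $P=f\Hess f(\nabla\fb,\nabla\fb)$ and $Q=f\Hess\fb(\nabla f,\nabla\fb)$. We have
\[
  \nabla u=\fb\nabla f+f\nabla\fb,\qquad
  \nabla v=\Hess f(\nabla\fb)+\Hess\fb(\nabla f),\qquad
  \nabla\bar w=2\Hess\fb(\nabla\fb).
\]
Together with $\Delta f=-f$, this gives
\begin{align*}
  \dv\big(v\,f\nabla\fb\big)&=P+Q+v^2-uv,\\
  \dv\big(\bar w\,f\nabla f\big)&=2Q+|w|^2-\bar wf^2,\\
  \dv\big(u\,f\nabla\fb\big)&=\bar wf^2+2uv-u^2 .
\end{align*}
All three vector fields are globally defined, so the right-hand sides have integral zero. The third identity shows that $\int\bar wf^2=\int(u^2-2uv)$, which is real. Therefore
\[
  \int|w|^2=\int|\tau|^2-2\int\bar wf^2-\int u^2 .
\]
Eliminating $Q$ from the first two identities, we get
\begin{align*}
  \int P&=\int(uv-v^2)+\frac12\int|w|^2-\frac12\int\bar wf^2\\
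  &=\int(uv-v^2)+\frac12\int|\tau|^2-\frac32\int(u^2-2uv)-\frac12\int u^2 .
\end{align*}
This is the asserted formula.
\end{proof}

\begin{prop}\label{PropKey}
The section $f$ satisfies
\[
  \int|\nabla h|^2+\frac43\,\lambda\int|\tau|^2\le\frac{20}{3}\,\lambda\int h^2 .
\]
\end{prop}

\begin{proof}
If $\lambda=0$, then $f$ is parallel and $h=0$. Otherwise we rescale the metric so that $\lambda=1$; the inequality is invariant under scaling. Bochner's formula for the real and imaginary parts of $f$ gives
\[
  \tfrac12\Delta v=|\Hess f|^2+\Ric(\nabla f,\nabla\fb)-v\ge|\Hess f|^2-v .
\]
We multiply by $v$ and integrate:
\begin{equation}\label{EqBochnerV}
  \frac12\int|\nabla v|^2+\int v\,|\Hess f|^2\le\int v^2 .
\end{equation}
Consider the complex vector fields $A=\fb\nabla f$ and $B=\Hess f(\nabla\fb)$ on $M$. They coincide for a plane wave. In general,
\[
  |A|^2=uv,\qquad |B|^2\le v\,|\Hess f|^2,\qquad \re(B-A)=\tfrac12\nabla v-\tfrac12\nabla u=\tfrac12\nabla h .
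\]
It follows that
\[
  v\,|\Hess f|^2\ge|B-A|^2+2\re(B\cdot\bar A)-|A|^2\ge\tfrac14|\nabla h|^2+2\re(B\cdot\bar A)-uv .
\]
The function $B\cdot\bar A$ is the integrand in Lemma~\ref{LemParts}. So \eqref{EqBochnerV} yields
\begin{equation}\label{EqAlmost}
  \frac12\int|\nabla v|^2+\frac14\int|\nabla h|^2+\int\big(-3v^2+7uv-4u^2\big)+\int|\tau|^2\le0 .
\end{equation}
Now substitute $v=u+h$. The polynomial in the third term becomes $uh-3h^2$. By \eqref{EqDeltaU},
\[
  \int|\nabla v|^2=\int|\nabla h|^2-2\int h\,\Delta u-\int u\,\Delta u=\int|\nabla h|^2-4\int h^2-2\int uh .
\]
The two terms $\int uh$ cancel, and \eqref{EqAlmost} turns into
\[
  \frac34\int|\nabla h|^2-5\int h^2+\int|\tau|^2\le0 .\qedhere
\]
\end{proof}

Equality holds for $f=\cos\theta$ on the unit circle, where $h=-\cos2\theta$ and $\tau=1$.

\begin{lem}\label{LemRigid}
If $h=0$, then $|f|$ is constant and $\nabla f=i\alpha\otimes f$ for a parallel real one-form $\alpha$ with $|\alpha|^2=\lambda$.
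\end{lem}

\begin{proof}
By \eqref{EqDeltaU} the function $u$ is harmonic, hence constant, and we may assume $u=1$. Locally $f=e^{i\theta}$, so $\alpha=-i\fb\,\mathrm{d}f=\mathrm{d}\theta$ is a closed real one-form on $M$ with $\nabla f=i\alpha\otimes f$. It is coclosed because $\dv(\fb\nabla f)=h=0$. Harmonic one-forms are parallel when $\Ric\ge0$. Finally, $|\alpha|^2=v=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Since $h$ has mean zero, Proposition~\ref{PropKey} gives
\[
  \lambda_1(M)\int h^2\le\int|\nabla h|^2\le\frac{20}{3}\lambda\int h^2 .
\]
The assumption on $\lambda$ forces $h=0$, and Lemma~\ref{LemRigid} applies.
\end{proof}

\begin{ex}\label{ExFour}
Let $(\Z/2)^2$ act on $\R/2\pi\Z\times S^3\times S^3$ by
\[
  (\theta,x,y)\mapsto(-\theta,-x,y)\qquad\text{and}\qquad(\theta,x,y)\mapsto(\theta+\pi,x,-y),
\]
where both spheres are round of small radius. The action is free, and the quotient $M$ has $\Ric\ge0$ and $\lambda_1(M)=4$. The function $\cos\theta$ defines an eigensection of a flat line bundle over $M$. It has eigenvalue $1$ and it has zeros.
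\end{ex}

\section{The spectral gap and the diameter of finite coverings}\label{SecCovers}

The first part of Theorem~\ref{ThmA} holds for group actions that need not be free or finite.

\begin{thm}\label{ThmSolvable}
Let $N$ be a manifold with $\Ric\ge0$ and $b_1(N)=0$. Let $G$ be a solvable group of isometries of $N$ of derived length at most $\ell$. Then
\[
  \lambda_1^G(N)\le\Big(\frac{20}{3}\Big)^\ell\lambda_1(N).
\]
\end{thm}

\begin{proof}
By induction along the derived series, it suffices to prove the following claim. If $H$ is a group of isometries with commutator subgroup $H'$ and $\lambda=\lambda_1^{H'}(N)$ is finite, then $\lambda_1^H(N)\le\frac{20}3\lambda$.

Let $E$ be the space of complex $H'$-invariant eigenfunctions with eigenvalue $\lambda$. It is non-zero and finite dimensional. The group $H$ acts on $E$ through $H/H'$, hence by commuting unitary maps. Let $f\in E$ be a common eigenvector. Then $h=|\nabla f|^2-\lambda|f|^2$ is $H$-invariant and has mean zero.

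If $h$ vanished, Lemma~\ref{LemRigid} would give a parallel one-form of length $\sqrt\lambda>0$, contrary to $b_1(N)=0$. So $h$ is a non-constant $H$-invariant function. Proposition~\ref{PropKey}, applied to the trivial bundle, bounds its Rayleigh quotient by $\frac{20}{3}\lambda$.
\end{proof}

The assumption $b_1(N)=0$ is needed, since the rotation group $\Z/d$ of the circle has $\lambda_1^{\Z/d}=d^2\lambda_1$. The same example shows that the exponent in the next lemma is optimal.

\begin{lem}\label{LemDegree}
Let $M'\to M$ be a Riemannian covering of degree $J$, not necessarily regular, with $\Ric\ge0$. Then $\lambda_1(M)\le64\,c_0^{-4}J^2\,\lambda_1(M')$.
\end{lem}

\begin{proof}
Rescale so that $\lambda_1(M')=1$. By Theorem~\ref{ThmKnown}\,(2), there is a $1$-Lipschitz function $\varphi$ on $M'$ with $\Var(\varphi)\ge c_0^2$. For $x\in M$ let $\varphi_1(x)\le\dots\le\varphi_J(x)$ be the values of $\varphi$ on the fiber over $x$. The functions $\varphi_j$ are $1$-Lipschitz. Let $S\subset\R$ be the set of their mean values. The Poincar\'e inequality on $M$ gives
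\begin{equation}\label{EqNearS}
  \int_{M'}\dist(\varphi,S)^2\le\frac1J\sum_{j=1}^J\Var(\varphi_j)\le\frac1{\lambda_1(M)} .
\end{equation}
Put $\eta=c_0/(4J)$, let $U$ be the open $\eta$-neighborhood of $S$, and define $\zeta(s)=\int_0^s1_{\R\setminus U}(t)\dd t$. Then $|\zeta(s)-s|\le2J\eta=c_0/2$ for all $s$, so $\Var(\zeta\circ\varphi)\ge c_0^2/4$. The function $\zeta\circ\varphi$ is $1$-Lipschitz and locally constant on $\varphi^{-1}(U)$. By the Poincar\'e inequality on $M'$ and by \eqref{EqNearS},
\[
  \frac{c_0^2}{4}\le\int_{M'}|\nabla(\zeta\circ\varphi)|^2\le\int_{M'}1_{\{\varphi\notin U\}}\le\frac{1}{\eta^2\lambda_1(M)} .\qedhere
\]
\end{proof}

\begin{cor}\label{CorIndex}
Theorem~\ref{ThmA} holds, with $C=64\,c_0^{-4}$.
\end{cor}

\begin{proof}
Eigenfunctions of $M$ lift to $\Mt$, so $\lambda_1(\Mt)\le\lambda_1(M)$. Let $G\subset\pi_1(M)$ be a solvable subgroup of index $J$ and derived length at most $\ell$. The manifold $\Mt$ is closed and simply connected, so Theorem~\ref{ThmSolvable} gives $\lambda_1(\Mt/G)\le(20/3)^\ell\lambda_1(\Mt)$. For $J=1$ this is the assertion. In general, apply Lemma~\ref{LemDegree} to the covering $\Mt/G\to M$.
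\end{proof}

\begin{cor}\label{CorDiameter}
Corollary~\ref{CorB} holds. If $\pi_1(M)$ only has a solvable subgroup of index $J$ and derived length at most $\ell$, its first inequality holds with an additional factor $\sqrt C\,J$.
\end{cor}

\begin{proof}
Theorem~\ref{ThmKnown}\,(1), applied to $\Mt$ and to $M$, gives
\[
  \frac{\diam(\Mt)^2}{\diam(M)^2}\le\frac{2n(n+4)}{\pi^2}\cdot\frac{\lambda_1(M)}{\lambda_1(\Mt)} .
\]
Now use Theorem~\ref{ThmA} and $n(n+4)\le(n+2)^2$. For $\ell=1$, note that $\frac{40}{3\pi^2}<\frac{36}{25}$.
\end{proof}

\begin{rem}[Arbitrary finite groups]\label{RemMargulis}
By the generalized Margulis lemma \cite[Theorem 1]{KW11}, the group $\pi_1(M)$ has a nilpotent subgroup of class at most $n$ whose index is bounded by a number $J(n)$. This subgroup has derived length at most $1+\log_2n$. Since $\log_2(20/3)<3$, Corollary~\ref{CorDiameter} gives $D(n)\le C'n^{5/2}J(n)$ with an absolute constant $C'$. For $\Ric\ge0$, the diameter ratio theorem is therefore an effective consequence of the Margulis lemma.
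\end{rem}

\section{Iterated wreath products with large invariant gap}\label{SecExamples}

The aim of this section is to prove Theorem~\ref{ThmC}. The wreath product $G\wr\Z/d=G^d\rtimes\Z/d$ acts on $X^d$ whenever $G$ acts on $X$, with $\Z/d$ permuting the factors cyclically. The inductive step is the following.

\begin{prop}[Doubling the gap]\label{PropDoubling}
Let $(X,m)$ be a weighted manifold with $\Ric_m>0$, and let $G$ be a finite group of isometries preserving $m$. Put $T=\lambda_1^G(X,m)$ and let $\epsilon>0$. For all sufficiently large $d$, there is a smooth $(G\wr\Z/d)$-invariant probability measure $m_d$ on the Riemannian product $X^d$ such that
\[
  \Ric_{m_d}>0,\qquad\lambda_1(X^d,m_d)\le\lambda_1(X,m)+\epsilon,\qquad\lambda_1^{G\wr\Z/d}(X^d,m_d)\ge2T-\epsilon .
\]
\end{prop}

We estimate the spectral gap by applying Bochner's formula one coordinate at a time, as is customary for weakly interacting spin systems \cite{Led01}. For the use of symmetries in such arguments, see also \cite{BC13}.

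\begin{const}\label{ConstWeight}
Let $Y_0=1,Y_1,Y_2,\dots$ be a real orthonormal basis of the $G$-invariant functions in $L^2(X,m)$ with $\Delta_mY_a=-\mu_aY_a$, where $0=\mu_0<T=\mu_1\le\mu_2\le\cdots$. Let $r$ be the largest index with $\mu_r<2T$. For $K>0$ put $\rho(t)=\sqrt{1+K^2t^2}$. This function is convex and $|\rho'|\le K$. If $\gamma$ is the standard Gaussian measure on $\R$, the number
\[
  \sigma^2=\int t^2e^{-\rho}\dd\gamma\Big/\int e^{-\rho}\dd\gamma
\]
tends to zero as $K\to\infty$, as the substitution $s=Kt$ shows. We fix $K$ with $2Tr\sigma^2<\epsilon$. For a subset $I\subset\{1,\dots,d\}$ we define on $X^I$
\[
  \Phi_a^I=\frac1{\sqrt d}\sum_{i\in I}Y_a(x_i),\qquad W_I=\sum_{a=1}^r\rho(\Phi^I_a),\qquad m_I=Z_I^{-1}e^{-W_I}m^{\otimes I},
\]
where $Z_I$ normalizes $m_I$ to a probability measure. For the full index set we write $\Phi_a$ and $m_d$. The measure $m_I$ is $G^I$-invariant, and $m_d$ is invariant under $G\wr\Z/d$.
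\end{const}

From now on, the constants in the $O$-notation depend on $X$, $m$, $G$ and $K$, but not on $d$ or $I$.

\begin{lem}\label{LemWeight}
The measures in Construction~\ref{ConstWeight} have the following properties.
\begin{enumerate}
\item[\upshape(1)] $\Hess W_I\ge-O(d^{-1/2})$ as a quadratic form.
\item[\upshape(2)] For $i\in I$, the density of $m_I$ with respect to $\nu_i:=m\otimes m_{I\setminus\{i\}}$ is $1+O(d^{-1/2})$. Here the factor $m$ belongs to the coordinate $x_i$.
\item[\upshape(3)] $\int\Phi_a^2\dd m_d\to\sigma^2$ as $d\to\infty$, for $1\le a\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
  \Hess W_I=\sum_{a=1}^r\Big(\rho''(\Phi_a^I)\,\mathrm{d}\Phi_a^I\otimes\mathrm{d}\Phi_a^I+\rho'(\Phi_a^I)\Hess\Phi_a^I\Big).
\]
The first summand is non-negative, and $\Hess\Phi_a^I$ is block diagonal with blocks $d^{-1/2}\Hess Y_a$. This proves (1). Part (2) follows from $|W_I-W_{I\setminus\{i\}}|=O(d^{-1/2})$.

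For (3), note that $Y_1,\dots,Y_r$ are orthonormal and have mean zero. By the central limit theorem, the law of $(\Phi_1,\dots,\Phi_r)$ under $m^{\otimes d}$ converges weakly to $\gamma^{\otimes r}$. It remains to observe that $e^{-\sum_b\rho(t_b)}$ and $t_a^2e^{-\sum_b\rho(t_b)}$ are bounded continuous functions on $\R^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropDoubling}]
By Lemma~\ref{LemWeight}\,(1), we have $\Ric_{m_d}>0$ for large $d$. By part (2), the law of $x_1$ under $m_d$ has density $1+O(d^{-1/2})$ with respect to $m$. Using a first eigenfunction of $X$ in the variable $x_1$ as a test function, we get $\lambda_1(X^d,m_d)\le\lambda_1(X,m)+O(d^{-1/2})$. We prove the remaining inequality in three steps.

\medskip
\textbf{Step 1: Bochner's formula in one coordinate.}
Let $I\neq\emptyset$, and let $\psi$ be a real $G^I$-invariant eigenfunction of $\Delta_{m_I}$ with eigenvalue $\lambda>0$. We normalize it by $\int|\nabla\psi|^2\dd m_I=1$. Denote by $\nabla_i$ the derivative in the $i$-th factor, and put
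\[
  E_i=\int|\nabla_i\psi|^2\dd\nu_i,\qquad
  Q_i=\int\Big(\sum_{j\in I}|\nabla_j\nabla_i\psi|^2+\Ric_m(\nabla_i\psi,\nabla_i\psi)\Big)\dd\nu_i .
\]
Both integrands are non-negative, so we may pass between $\nu_i$ and $m_I$ at the cost of a factor $1+O(d^{-1/2})$. We have $\int(\Delta_{m_I}\psi)^2\dd m_I=\lambda$. Hence \eqref{EqWeightedBochner} and Lemma~\ref{LemWeight}\,(1) give
\begin{equation}\label{EqSumQ}
  \lambda\ge\big(1-O(d^{-1/2})\big)\sum_{i\in I}Q_i-O(d^{-1/2}),\qquad\sum_{i\in I}E_i=1+O(d^{-1/2}).
\end{equation}
For fixed $i$, expand $\psi=\sum_{a\ge0}Y_a(x_i)\,\psi_{ia}$. The coefficients $\psi_{ia}$ are $G^{I\setminus\{i\}}$-invariant functions on $X^{I\setminus\{i\}}$. With norms taken in $L^2(m_{I\setminus\{i\}})$, we obtain
\begin{equation}\label{EqExpansion}
  E_i=\sum_{a\ge1}\mu_a\|\psi_{ia}\|^2,\qquad
  Q_i=\sum_{a\ge1}\mu_a\Big(\mu_a\|\psi_{ia}\|^2+\|\nabla\psi_{ia}\|^2\Big).
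\end{equation}
In the second formula, the terms $\mu_a^2\|\psi_{ia}\|^2$ come from $j=i$ and the Ricci term, by \eqref{EqWeightedBochner} on $X$. The other terms come from $j\ne i$.

\medskip
\textbf{Step 2: The gap does not decrease.}
By \eqref{EqExpansion} we have $Q_i\ge TE_i$. So \eqref{EqSumQ} gives a number $T'=T-O(d^{-1/2})$ such that
\begin{equation}\label{EqTprime}
  \lambda_1^{G^I}(X^I,m_I)\ge T'\qquad\text{for all }I\ne\emptyset .
\end{equation}
For large $d$ we may assume $0<T'\le T$.

\medskip
\textbf{Step 3: The cyclic symmetry doubles the gap.}
Now let $I=\{1,\dots,d\}$, and let $\psi$ be a $(G\wr\Z/d)$-invariant eigenfunction with eigenvalue $\lambda=\lambda_1^{G\wr\Z/d}(X^d,m_d)$, normalized as before. We may assume $\lambda\le2T$. Put
\[
  b_{ia}=\mu_a\int\psi_{ia}\dd m_{I\setminus\{i\}}=\int\nabla_i\psi\cdot\nabla Y_a(x_i)\dd\nu_i .
\]
For $1\le a\le r$, the Poincar\'e inequality \eqref{EqTprime} for the index set $I\setminus\{i\}$ gives
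\[
  \|\nabla\psi_{ia}\|^2\ge T'\big(\|\psi_{ia}\|^2-b_{ia}^2/\mu_a^2\big).
\]
For $a>r$ we use $\mu_a\ge2T$ instead. Since $T'\le T\le\mu_a$, formula \eqref{EqExpansion} yields
\begin{equation}\label{EqDouble}
  Q_i\ge(T+T')E_i-\sum_{a=1}^rb_{ia}^2 .
\end{equation}

It remains to estimate $b_{ia}$. By the cyclic symmetry, $\int|\nabla_i\psi|^2\dd m_d=1/d$ for every $i$. So Lemma~\ref{LemWeight}\,(2) and the Cauchy--Schwarz inequality show that
\[
  b_{ia}=\int\nabla_i\psi\cdot\nabla Y_a(x_i)\dd m_d+O(d^{-1}).
\]
Again by symmetry, the integral on the right does not depend on $i$. It therefore equals its average over $i$, which is
\[
  d^{-1/2}\int\nabla\psi\cdot\nabla\Phi_a\dd m_d=d^{-1/2}\,\lambda\int\psi\,\Phi_a\dd m_d .
\]
We have $\int\psi^2\dd m_d=1/\lambda$ and $\lambda\le2T$. With Lemma~\ref{LemWeight}\,(3), this gives
\[
  \sum_{i=1}^db_{ia}^2\le\Big(\sqrt{2T}\,\|\Phi_a\|_{L^2(m_d)}+O(d^{-1/2})\Big)^2\longrightarrow2T\sigma^2\qquad(d\to\infty).
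\]
Summing \eqref{EqDouble} over $i$ and inserting the result into \eqref{EqSumQ}, we conclude that
\[
  \liminf_{d\to\infty}\lambda_1^{G\wr\Z/d}(X^d,m_d)\ge2T-2Tr\sigma^2>2T-\epsilon .\qedhere
\]
\end{proof}

Weights can be realized by warped products with a small fiber; see for instance Lott \cite{Lot03}. We choose the fiber so that the action becomes free.

\begin{lem}\label{LemWarp}
Let $(X,m)$ be a simply connected weighted manifold with $\Ric_m>0$, and let $G$ be a finite group acting by isometries that preserve $m$. Then there is a Riemannian manifold $M$ with $\Ric>0$ and $\pi_1(M)\cong G$ such that
\[
  \lambda_1(\Mt)=\lambda_1(X,m)\qquad\text{and}\qquad\lambda_1(M)=\lambda_1^G(X,m).
\]
\end{lem}

\begin{proof}
Write $m=e^{-V}\vol$. Choose $k$ so large that $G$ embeds into $F=\mathrm{SU}(k)$ and that $q=\dim F$ satisfies $\Ric_m-\frac1q\mathrm{d}V\otimes\mathrm{d}V>0$. Give $F$ a bi-invariant metric $g_F$, which has positive Ricci curvature. For $\delta>0$ put $\phi=\delta e^{-V/q}$, and equip $\Mt=X\times F$ with the metric $g_X+\phi^2g_F$.

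By \cite[9.106]{Bes87}, the Ricci tensor of $\Mt$ has no mixed terms, and its components along $X$ and $F$ are
\[
  \Ric_m-\tfrac1q\,\mathrm{d}V\otimes\mathrm{d}V\qquad\text{and}\qquad\Ric_F-\big(\phi\Delta\phi+(q-1)|\nabla\phi|^2\big)g_F .
\]
The last bracket is $\delta^2$ times a fixed function, so $\Ric>0$ for small $\delta$. The group $G$ acts diagonally, by left translations on $F$. This action is free and isometric, and $\Mt$ is simply connected. Put $M=\Mt/G$.

The Laplacian of $\Mt$ is $\Delta_m+\phi^{-2}\Delta_F$. It preserves the functions that are constant along $F$ and acts on them as $\Delta_m$. On their orthogonal complement, all eigenvalues are at least $\lambda_1(F)/\max\phi^2$. This bound exceeds $\lambda_1^G(X,m)$ for small $\delta$, and both identities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Start with the round sphere $X_0=S^2$, its normalized volume and the trivial group $G_0$. Then $\lambda_1=\lambda_1^{G_0}=2$. Apply Proposition~\ref{PropDoubling} $\ell$ times, each time with a sufficiently small error and with $d$ a power of $p$.

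Taking the wreath product with $\Z/d$ preserves the class of finite $p$-groups and raises the derived length by at most one. We therefore obtain a product of spheres $X_\ell$, a measure $m$ with $\Ric_m>0$, and a finite $p$-group $G_\ell$ of derived length at most $\ell$ such that
\[
  \lambda_1^{G_\ell}(X_\ell,m)\ge(2^\ell-\epsilon)\,\lambda_1(X_\ell,m).
\]
Lemma~\ref{LemWarp} turns these data into the required manifold.
\end{proof}

\end{document}
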